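# Ideally exact categories without descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janelidze characterized ideally exact categories by monadicity over a semi-abelian category, and showed that their quotients are classified by ideals. He obtains monadicity from descent theory, and obtains the classification from monadicity by means of essentially nullary monads. We reverse this order. A short direct argument shows that every quotient of $0\times A$ over $0$ has the form $0\times Q$. This classifies quotients without any monad. It also gives monadicity, because every algebra is a quotient of a free one. The proofs use only elementary facts about regular categories and monads.

## 1. The theorems and what is new

Write $0$ and $1$ for initial and terminal objects. "Exact" means Barr exact. A category is *semi-abelian* if it is pointed, exact and protomodular, and has finite coproducts. The main theorem of [7] is the following.

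**Theorem A** (Janelidze [7, Theorem 3.1]). *For a category $\mathcal A$, the following are equivalent.*

- **(a)** *$\mathcal A$ is exact and protomodular, has finite coproducts, and $0\to1$ is a regular epimorphism.*
- **(b)** *$\mathcal A$ is exact, has finite coproducts, and admits a monadic functor to a semi-abelian category.*
- **(c)** *$\mathcal A$ admits a monadic functor to a semi-abelian category such that the functor underlying the monad preserves regular epimorphisms and kernel pairs.*

Such categories are called *ideally exact*, after the next theorem. A monad $(T,\eta,\mu)$ is *essentially nullary* if every $[T(!_X),\eta_X]:T0+X\to TX$ is a strong epimorphism, where $!_X:0\to X$. Let Quot, ERel, RRel and NSub denote the possibly large posets of regular quotients, equivalence relations, reflexive relations and normal subobjects (kernels). For quotients, $q\le q'$ means that $q'$ factors through $q$.

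**Theorem B** (Janelidze [7, Theorem 4.3]). *Let $U:\mathcal A\to\mathcal X$ be either*

- **(i)** *the functor $0\times-:\mathcal A\to\mathcal A/0$, where $\mathcal A$ satisfies (a); or*
- **(ii)** *a monadic functor from an exact category to a semi-abelian category, with essentially nullary monad.*

*For every object $A$ there are canonical isomorphisms of lattices*
$$\mathrm{Quot}(A)\cong\mathrm{ERel}(A)=\mathrm{RRel}(A)\cong\mathrm{RRel}(UA)=\mathrm{ERel}(UA)\cong\mathrm{Quot}(UA)\cong\mathrm{NSub}(UA).$$

### Previous proofs

The simplest earlier proof I know is the original one. It is brief on the page because, as its author says, it is "based on strong previous results".

- For (a)⇒(c), it quotes the theorem that pullback along a regular epimorphism in an exact category is monadic (see [8]). A standard proof of that theorem translates algebras into discrete fibrations of equivalence relations and then descends these; see [5, §1]. Everaert [5, §§2–3] gives another route, applicable here, through the category of regular epimorphisms and Beck's monadicity theorem.
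- For (c)⇒(b), it takes as known that the category of algebras is exact and has reflexive coequalizers. It then applies a finite version of Linton's colimit theorem [10].
- For Theorem B(i), it uses descent to get monadicity, proves the monad essentially nullary, and lifts relations to algebras.

Mantovani and Messora [11] extend the theory to regular categories. They assume that $0\to1$ is effective for descent, and classify quotients by the same route through essentially nullary monads. In [12] they study ideals relative to conservative functors that need not be monadic.

### What is new

The new step is to derive both monadicity and Theorem B(i) from one splitting lemma, Lemma 2. Its proof forms a single reflexive relation and takes its quotient. As a result:

1. Theorem A needs no descent theorem, no discrete fibrations and no monadicity criterion.
2. Theorem B(i) needs no monads, and is independent of Theorem A.

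Lemma 2 is a categorical form of a familiar fact about congruence-permutable varieties: a congruence on a product that lies below the kernel of a projection is a product congruence. Compare [4] for exact Mal'tsev categories, and [9] for the view of algebras for $Z\times-$ as product decompositions.

The remaining ingredients are known, and I prove them so that nothing is hidden. Lemma 1 and the classification of quotients by kernels are due to Bourn [2, 3]; see also [1]. The proof of (c)⇒(b) combines the usual lifting of quotients to algebras with Linton's idea of presenting a coproduct. The short arguments for (b)⇒(a), for Theorem B(ii) and for essential nullarity in §6 are Janelidze's.

## 2. Preliminaries

Call regular epimorphisms *covers*. In a regular category:

- every morphism is a cover followed by a monomorphism, its *image*;
- covers are stable under pullback and composition, and if $gf$ is a cover then so is $g$;
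- a cover is the coequalizer of its kernel pair, and a monic cover is invertible.

An *element* of $X$ is a morphism into $X$ with arbitrary domain. *Locally* means after precomposition with a cover. If $e:Y\to X$ is a cover, pulling it back shows that every element of $X$ is locally of the form $e(y)$. Equality of elements and membership in a subobject can be checked locally.

A *point* over $B$ is a morphism $f:Y\to B$ with a chosen section $s$. A finitely complete category is *protomodular* if pullback along every $t:C\to B$ reflects isomorphisms of points. This has the following consequence.

**(P)** *A subobject of $Y$ through which both $s$ and the projection $C\times_BY\to Y$ factor is all of $Y$.*

Indeed, its inclusion is a morphism of points whose pullback along $t$ is invertible.

**Lemma 1.** *In an exact protomodular category, every reflexive relation $R$ is the kernel pair of a cover.*

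*Proof.* Let $Y=\{(x,y,w):xRy,\ xRw\}$. Apply (P) with $B=R$ and
$$f(x,y,w)=(x,y),\qquad s(x,y)=(x,y,y),\qquad t(x)=(x,x).$$
The subobject of $Y$ defined by $yRw$ contains all elements of $Y$ of the forms $(x,y,y)$ and $(x,x,w)$, so it is $Y$. Thus $xRy$ and $xRw$ imply $yRw$. Taking $w=x$ gives symmetry, and transitivity follows. By exactness, $R$ is the kernel pair of its coequalizer. ∎

## 3. The splitting lemma

Let $\mathcal A$ satisfy (a), and write $Z$ for its initial object.

The slice $\mathcal A/Z$ is semi-abelian. Its zero object is $1_Z$. Its pullbacks, finite coproducts and quotients of equivalence relations are formed in $\mathcal A$. The points over an object $(X,\xi)$ are just the points over $X$ in $\mathcal A$.

The functor
$$U:\mathcal A\to\mathcal A/Z,\qquad UA=(Z\times A,\pi_1)$$
is right adjoint to the domain functor $F$, with counit $\varepsilon_A=\pi_2$. Both $U$ and $F$ preserve covers and pullbacks.

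Since $Z\to1$ is a cover, so is $\pi_2:Z\times A\to A$. Its kernel pair is $Z\times Z\times A\rightrightarrows Z\times A$. Hence $U$ is faithful, and:

**(∗)** *If $g:Z\times A\to B$ satisfies $g(z,a)=g(z',a)$, then $g=f\pi_2$ for a unique $f:A\to B$.*

**Lemma 2.** *For every cover $e:UA\to(X,\xi)$ in $\mathcal A/Z$, there are a cover $q:A\to Q$ and an isomorphism $\varphi:(X,\xi)\to UQ$ with $\varphi e=Uq$.*

*Proof.* Let $E$ be the image of
$$Z\times Z\times A\to X\times X,\qquad(z,z',a)\mapsto\bigl(e(z,a),\,e(z',a)\bigr).$$
Since $e$ is a cover, putting $z=z'$ shows that $E$ is reflexive. By Lemma 1, it is the kernel pair of a cover $p:X\to Q$. By (∗), $pe=q\pi_2$ for some $q$, which is a cover because $pe$ is one.

Put $\varphi=\langle\xi,p\rangle:X\to Z\times Q$. Then $\varphi e=1_Z\times q$, so $\varphi$ is a cover.

Suppose $\varphi x=\varphi y$. From $px=py$ we get, locally, $x=e(z,a)$ and $y=e(z',a)$. Then $z=\xi x=\xi y=z'$, so $x=y$. Thus $\varphi$ is also monic, hence invertible. ∎

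## 4. Proof of Theorem A

### (a)⇒(c)

Use the functor $U$ of §3. The monad $T=UF$ preserves covers and kernel pairs. It remains to show that the comparison functor $K:A\mapsto(UA,U\varepsilon_A)$ to $T$-algebras is an equivalence. Note that $U\varepsilon_A(z,z',a)=(z,a)$.

A morphism $UA\to UB$ has the form $(z,a)\mapsto(z,g(z,a))$. It is an algebra morphism exactly when $g(z,a)=g(z',a)$. So $K$ is fully faithful by (∗).

Let $(X,h)$ be an algebra. Its structure map $h:UFX\to X$ is a split epimorphism. Lemma 2 therefore gives an isomorphism $\varphi:X\to UQ$ with $\varphi h=Uq$. Since $\mu_X=U\varepsilon_{FX}$,
$$\varphi h\circ Th=\varphi h\circ\mu_X=Uq\circ U\varepsilon_{FX}=U\varepsilon_Q\circ TUq=U\varepsilon_Q\circ T\varphi\circ Th.$$
Cancelling the split epimorphism $Th$ shows that $\varphi$ is an isomorphism of algebras $(X,h)\cong KQ$.

### (c)⇒(b)

We may assume that $\mathcal A=\mathcal X^T$, with $\mathcal X$ and $T$ as in (c). The forgetful functor $U$ creates finite limits and reflects isomorphisms. Write $F$ for its left adjoint and $h_A:TUA\to UA$ for the structure map of $A$. We omit $U$ on morphisms.

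**Claim.** *Algebra morphisms $f,g:B\rightrightarrows A$ with a common section in $\mathcal X$ have a coequalizer, and $U$ preserves it.*

The image $R$ of $\langle f,g\rangle$ in $\mathcal X$ is reflexive. By Lemma 1, it is the kernel pair of a cover $q:UA\to Q$, which is then the coequalizer of $f,g$ in $\mathcal X$. By hypothesis, $Tq$ is a cover with kernel pair $TR$, and $TUB\to TR$ is a cover. So $Tq$ is the coequalizer of $Tf,Tg$.

Now $qh_A\,Tf=qfh_B=qgh_B=qh_A\,Tg$, so $qh_A=h_Q\,Tq$ for a unique $h_Q:TQ\to Q$. The unit and associativity laws for $h_Q$ follow from those for $h_A$ by cancelling the covers $q$ and $T^2q$. Cancelling $Tq$ shows that $u:Q\to UC$ is an algebra morphism whenever $uq$ is one. This proves the claim.

*Exactness.* By the claim, each equivalence relation in $\mathcal A$ has a coequalizer preserved by $U$. It is the kernel pair of that coequalizer, since this holds in $\mathcal X$. A morphism is a cover exactly when the comparison map from the coequalizer of its kernel pair to its codomain is invertible. Hence $U$ preserves and reflects covers, and covers in $\mathcal A$ are stable under pullback.

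*Coproducts.* The algebra $F0$ is initial. Given $A$ and $B$, put $P=F(UA+UB)$, with the canonical maps $i:UA\to UP$ and $j:UB\to UP$. Algebra morphisms $u:P\to C$ correspond bijectively to pairs $(ui,uj)$ of morphisms of $\mathcal X$.

The map $ui$ is an algebra morphism exactly when $u\,i\,h_A=u\,h_P\,Ti$, and likewise for $uj$. Thus both are algebra morphisms exactly when $u$ coequalizes
$$[\,ih_A,\ jh_B,\ 1\,],\ \ [\,h_PTi,\ h_PTj,\ 1\,]\ :\ W=TUA+TUB+UP\rightrightarrows UP.$$
The transposes $FW\rightrightarrows P$ have the common section $UP\to W\to UFW$ in $\mathcal X$. Their coequalizer exists by the claim, and it has the universal property of $A+B$.

### (b)⇒(a)

A monadic functor $U:\mathcal A\to\mathcal X$ preserves finite limits and reflects isomorphisms. Suppose that a morphism of points $v$ becomes invertible after a pullback. Then so does $Uv$. Since $\mathcal X$ is protomodular, $Uv$ is invertible, and hence so is $v$. Thus $\mathcal A$ is protomodular.

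Let $m$ be the image of $0\to1$. Then $Um$ is a monomorphism into a zero object, so it is invertible. Hence $m$ is invertible and $0\to1$ is a cover. ∎

## 5. Proof of Theorem B

In both cases, $\mathcal A$ and $\mathcal X$ are exact and protomodular. For $\mathcal A$ in case (ii), use the first paragraph of (b)⇒(a). Lemma 1 gives $\mathrm{Quot}\cong\mathrm{ERel}=\mathrm{RRel}$ in each category. The poset $\mathrm{RRel}(UA)$ is a lattice: meets are intersections, and $R\vee S$ is the image of $R+S\to UA\times UA$.

Send an equivalence relation $R$ on $UA$ to $N_R=\{y:0Ry\}$, the kernel of its quotient map. This assignment is monotone. It is onto $\mathrm{NSub}(UA)$, because the kernel pair of any morphism is sent to its kernel. If $N_R\le N_S$, apply (P) to the first projection $R\to UA$, its diagonal section, and $t:0\to UA$. This gives $R\cap S=R$. Hence $\mathrm{ERel}(UA)\cong\mathrm{NSub}(UA)$.

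It remains to pass from $A$ to $UA$.

**Case (i).** The monotone map $q\mapsto Uq$ from $\mathrm{Quot}(A)$ to $\mathrm{Quot}(UA)$ is onto by Lemma 2. If $Uq'$ factors through $Uq$, then $q'$ coequalizes the kernel pair of $q$, since $U$ is faithful. So $q'$ factors through $q$, and the map is an order isomorphism.

**Case (ii).** Identify $\mathcal A$ with $\mathcal X^T$. Let $r:R\to U(A\times A)$ be a reflexive relation on $UA$, and put $k=h_{A\times A}\,Tr$. Then $k\eta_R=r$. Also, $k\,T(!_R)$ underlies the unique algebra morphism $F0\to A\times A$, so it factors through the diagonal, and hence through $r$.

Since $[T(!_R),\eta_R]$ is a strong epimorphism, $k$ factors through $r$. That is, $R$ is a subalgebra of $A\times A$. Inclusions between subalgebras are algebra morphisms, so $U$ induces $\mathrm{RRel}(A)\cong\mathrm{RRel}(UA)$. ∎

## 6. Two supplements

We also recover [7, Theorem 3.3]. Neither part was used above.

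*An ideally exact category has finite colimits.* It has finite coproducts. The coequalizer of $f,g:B\rightrightarrows A$ is that of $[f,1],[g,1]:B+A\rightrightarrows A$, which exists by the claim in §4.

*The monad $TX=Z\times X$ on $\mathcal A/Z$ is cartesian and essentially nullary.* The functor $T$ preserves pullbacks. Its unit and multiplication satisfy $\pi_2\eta=1$ and $\pi_2\mu=\pi_3$. The naturality squares of $1$, $\pi_2$ and $\pi_3$ are pullbacks, so those of $\eta$ and $\mu$ are pullbacks by cancellation. Finally, apply (P) to $\pi_2:Z\times X\to X$, its section $\eta_X$, and $t={!_X}$. It shows that $[T(!_X),\eta_X]$ factors through no proper subobject, so it is a cover and hence a strong epimorphism.

## References

1. F. Borceux and D. Bourn, *Mal'cev, Protomodular, Homological and Semi-Abelian Categories*, Kluwer, 2004.
2. D. Bourn, Normalization equivalence, kernel equivalence and affine categories, Lecture Notes in Math. 1488 (1991), 43–62.
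3. D. Bourn, Mal'cev categories and fibration of pointed objects, *Appl. Categ. Structures* 4 (1996), 307–327.
4. A. Carboni, G. M. Kelly and M. C. Pedicchio, Some remarks on Maltsev and Goursat categories, *Appl. Categ. Structures* 1 (1993), 385–421.
5. T. Everaert, Effective descent morphisms of regular epimorphisms, arXiv:1101.4921.
6. M. Barr, P. A. Grillet and D. H. van Osdol, *Exact Categories and Categories of Sheaves*, Lecture Notes in Math. 236, 1971. (Source for the facts on regular categories in §2.)
7. G. Janelidze, Ideally exact categories, arXiv:2308.06574.
8. G. Janelidze, M. Sobral and W. Tholen, Beyond Barr exactness: effective descent morphisms, in *Categorical Foundations*, Cambridge University Press, 2004, 359–405.
9. M. Johnson, R. Rosebrugh and R. J. Wood, Algebras and update strategies, *J. Universal Computer Science* 16 (2010), 729–748.
10. F. E. J. Linton, Coequalizers in categories of algebras, Lecture Notes in Math. 80 (1969), 75–90.
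11. S. Mantovani and M. Messora, Ideally regular categories, *Theory Appl. Categ.* 45 (2026), 391–400; arXiv:2511.21913.
12. S. Mantovani and M. Messora, Conservative functors to pointed categories, arXiv:2609.27056.
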